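\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\C}{\mathcal C}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\setlist{itemsep=2pt,topsep=4pt}

\title{Only Path Powers Matter:\\
The Optimal Constant-Round Approximation of\\
Dominating Set on Every Minor-Closed Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best approximation ratio of deterministic constant-round algorithms for minimum dominating set on every proper minor-closed class.
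The ratio is $2k+1$, where $k$ is the largest integer for which the class contains the $k$-th powers of all paths.
It is attained with no error term in the broadcast CONGEST model, and it matches the known lower bound for unbounded messages.

For $K_t$-minor-free graphs, the optimal ratio is therefore $2t-3$ for every $t\ge3$.
This was known for $t\le9$, while the best general bound had order $t\sqrt{\log t}$.
For $K_{2,t}$- and $K_{3,t}$-minor-free graphs with $t\ge3$, the optimal ratios are five and seven.
Excluding any one graph of pathwidth $p\ge1$ gives ratio $2p-1$ or $2p+1$.

The algorithm merges neighboring clusters whenever the order of the identifiers tells them apart, and then solves every cluster exactly.
Regions that resist merging resemble Cayley graphs of torsion-free amenable groups, and we show that such a graph contains path powers matching its degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

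A dominating set of a graph $G$ meets every closed neighborhood, and $\gamma(G)$ denotes its minimum size.
We ask how well a network can approximate $\gamma(G)$ deterministically in a constant number of communication rounds.
Our algorithms use the \emph{broadcast CONGEST} model.
Identifiers have $\mathcal O(\log n)$ bits, and in each round a vertex sends one message of this length, which all its neighbors receive.
The lower bounds hold in the LOCAL model, where messages are unbounded.

\paragraph{The question for excluded minors.}
Suppose that every graph in a minor-closed class has at most $a$ edges per vertex, where $a\ge1$ is rational.
Amiri and Siebertz~\cite{AS} obtained the ratio $2a+1+\varepsilon$ in LOCAL, and Picavet~\cite{Pic} extended this ratio to classes of bounded expansion.
Amiri, Siebertz, and Wawrzyniak~\cite{ASW} then achieved exactly $2a+1$ in broadcast CONGEST.

The known lower bound depends on a different quantity.
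The power $P_m^k$ of a path has vertices $1,\dots,m$, with $i$ and $j$ adjacent when $1\le|i-j|\le k$.
On these graphs no ratio below $2k+1$ is possible~\cite[Theorem~8.7]{AS}.
The two bounds meet when path powers are as dense as the class allows, as they are for planar graphs and for bounded treewidth.
In general they are far apart.
For $K_t$-minor-free graphs they are $\Theta(t\sqrt{\log t})$ and $2t-3$, and the first open problem of~\cite{ASW} asks for the optimal coefficient when $t\ge10$.

\subsection{The optimal coefficient}

We show that the lower bound is always the correct one.
For a proper minor-closed class $\C$, put
\[
 \kappa(\C)=\max\{k\ge1: P_m^k\in\C\text{ for all }m\},
\]
with $\kappa(\C)=0$ if $\C$ misses some path.
This number is finite, since $P_{k+1}^k$ is complete.

\begin{mainthm}\label{thm:main}
For every proper minor-closed class $\C$, there is a deterministic constant-round broadcast CONGEST algorithm that returns, on every $G\in\C$, a dominating set $D$ with
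\[
 |D|\le\bigl(2\kappa(\C)+1\bigr)\gamma(G).
\]
The algorithm needs no decomposition, degree bound, or knowledge of $n$.
No deterministic constant-round LOCAL algorithm has a smaller ratio on $\C$.
\end{mainthm}

The last sentence is the lower bound quoted above, which is also proved in~\cite[Proposition~B.2]{ASW}.
Our contribution is the algorithm.
Finding the optimal ratio of a class now amounts to deciding which path powers it contains.

\begin{corollary}\label{cor:classes}
The optimal deterministic constant-round ratio, in both models, is
\begin{enumerate}[label=(\roman*)]
\item $2t-3$ on $K_t$-minor-free graphs, for every $t\ge3$;
\item $2p-1$ or $2p+1$ on $F$-minor-free graphs, for every graph $F$ of pathwidth $p\ge1$;
\item at most $2s+1$ on $K_{s,t}$-minor-free graphs, with equality if $t>3s$, or if $s\in\{2,3\}$ and $t\ge3$;
\item $2\lfloor a\rfloor+1$ on the graphs whose minors all have at most $a\ge1$ edges per vertex.
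\end{enumerate}
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{@{}llc@{}}
\toprule
Graph class & Previous ratio & Optimal ratio\\
\midrule
$K_t$-minor-free, $t\ge10$ & $\Theta(t\sqrt{\log t})$ \cite{AS,ASW} & $2t-3$\\
$K_{2,t}$-minor-free, $t\ge4$ & $\min\{t+2,50\}$ \cite{ASW,BGPW} & $5$\\
$K_{3,t}$-minor-free, $t\ge4$ & linear in $t$ \cite{HKOSV,ASW} & $7$\\
Minor density at most $a$ & $2a+1$ \cite{ASW} & $2\lfloor a\rfloor+1$\\
\bottomrule
\end{tabular}
\caption{Deterministic constant-round ratios against $\gamma(G)$. The ratio $50$ uses unbounded messages.}
\end{table}

Graphs of Euler genus at most $e$ exclude $K_{3,2e+3}$, so part~(iii) also contains the ratio seven of~\cite{ASW} for fixed surfaces.
All our guarantees compare with the integral optimum, as is usual for approximation ratios.
The bound $2a+1$ of~\cite{ASW} holds even against the fractional optimum, but Theorem~\ref{thm:main} would be false with that benchmark (Appendix~\ref{app:limits}).

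\subsection{Local partitions with small load}

The main tool is a partition theorem.
Throughout the paper, the parts of a partition $\Pa$ of a graph induce connected subgraphs.
The \emph{load} $\mu_\Pa(v)$ is the number of parts that meet $N[v]$.
We write $n^+(\Pa)$ for the number of parts that are adjacent to another part, and $N^\rho[X]$ for the set of vertices within distance $\rho$ of $X$.

\begin{mainthm}\label{thm:coarsen}
Let $k=\kappa(\C)\ge1$, and fix integers $\Delta,b\ge1$ and a real $\eta>0$.
There are constants $b',\rho$ and a deterministic constant-round algorithm with the following property.
Given $H\in\C$ of maximum degree at most $\Delta$ and a partition $\Pa$ with parts of size at most $b$, it computes a coarser partition with parts of size at most $b'$ in which
\begin{enumerate}[label=(\roman*)]
\item the set $B$ of vertices of load greater than $2k+1$ satisfies $|B|\le\eta|N_H^\rho[B]|$;
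\item at most $n^+(\Pa)+\eta|V(H)|$ vertices have load at least $2k+1$.
\end{enumerate}
\end{mainthm}

Part~(i) gives the coefficient up to a small error, and part~(ii) provides the saving that removes this error.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proof, Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:notation} states the results that we use.
Sections~\ref{sec:symmetric} and~\ref{sec:coarsen} prove Theorem~\ref{thm:coarsen}.
Section~\ref{sec:skeleton} treats unbounded degrees, and Section~\ref{sec:exact} proves Theorem~\ref{thm:main} for $\kappa(\C)\ge1$.
The appendices contain the case $\kappa(\C)=0$, the proof of Corollary~\ref{cor:classes}, and open problems.

\section{An intuitive overview of the proof}\label{sec:overview}

\paragraph{Load bounds the cost.}
Suppose that each part of a partition dominates its own vertices with as few vertices of the graph as possible.
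A minimum dominating set $O$ gives every part a feasible choice, in which $v\in O$ is used by $\mu(v)$ parts.
The total cost is thus at most $\sum_{v\in O}\mu(v)$.
A dense spot causes no loss once it lies inside a part, which explains why density need not determine the ratio.

\paragraph{What prevents merging.}
Give each part a type that records its surroundings and the relative order of the nearby identifiers.
Where adjacent parts have different types, the types act as a coloring and allow us to merge parts.
After a bounded number of stages, there has been a stage at which almost all edges between parts joined equal types.

A region of one type with negligible boundary looks like a Cayley graph.
The order makes the group torsion-free, and the excluded minor makes it amenable.
Either the group is $\Z$, or its Cayley graph is planar.
In both cases, degree $2d$ forces all $d$-th powers of paths as minors.
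The degree is therefore at most $2k$, and the load is at most $2k+1$.

\paragraph{Removing the error.}
If such a region has degree $2k$ and each part contains two vertices of load $2k+1$, we can split every part in two and find $(k+1)$-st powers of paths.
Hence there is essentially one vertex of load $2k+1$ per part, however large the parts are.

Two kinds of error remain: we select a few vertices outright to bound the degree, and a few vertices keep a load above $2k+1$.
We grow large parts around both kinds.
Most optimum vertices in these parts then have load at most $2k$, and their unused budget exceeds the errors.

\section{Related work}\label{sec:related}

\paragraph{Domination with excluded minors.}
The closest work is~\cite{ASW}.
We use its initial cover, its selection of high-degree vertices, and its exact search with short messages.
The strategy of paying for a small error with a proportional saving also comes from that paper.
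There the saving arises in the rounding of a linear program, whereas our algorithm does not solve one.

Hilke, Lenzen, and Suomela~\cite{HLS} proved the lower bound seven for planar graphs, and Bonamy, Cook, Groenland, and Wesolek~\cite{BCGW} showed that five is optimal for outerplanar graphs.
Bonamy, Gavoille, Picavet, and Wesolek~\cite{BGPW} went below the density bound with their ratio $50$ for $K_{2,t}$-minor-free graphs.
The possibility of a linear ratio for $K_t$-minor-free graphs was raised in~\cite{BDGPSW}.
Keeping representatives of vertices with equal neighborhoods, as we do in Section~\ref{sec:skeleton}, follows~\cite{HKOSV,Pic}.

\paragraph{Clustering and symmetry.}
Contracting heavy edges and solving the resulting clusters is the method of Czygrinow, Ha\'n\'ckowiak, and Wawrzyniak~\cite{CHW}.
They break symmetry in $\mathcal O(\log^*n)$ rounds, while the variants in~\cite{LR,AS} use random bits.
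We run the same contraction with order types as colors, and analyze the places where it stops.
G\"o\"os, Hirvonen, and Suomela~\cite{GHS} used homogeneously ordered Cayley graphs to prove lower bounds, and our argument can be read as a converse for minor-closed classes.
Elek~\cite{Elek} studied constant-time algorithms through graph limits and group actions.
Rerouting rays by a pebble game, as in Lemma~\ref{lem:rays}, is a technique from infinite graph theory; see Bowler et al.~\cite{Bow}.

\section{Notation and proof tools}\label{sec:notation}

Graphs are simple, and they are finite except for the Cayley graphs and ray systems of Section~\ref{sec:symmetric}.
Until the appendices, we fix $\C$ with $k=\kappa(\C)\ge1$.
By Mader's theorem~\cite{Mad}, there is an integer $a\ge1$ such that $|E(G)|\le a|V(G)|$ for all $G\in\C$.
These graphs have orientations of outdegree at most $a$~\cite{Hak}.
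For $R\subseteq V(G)$, let $\gamma_R(G)$ be the minimum size of a set $X\subseteq V(G)$ with $R\subseteq N[X]$.

The quotient $H/\Pa$ is the minor obtained by contracting the parts.
The \emph{name} of a part is its least identifier.
Coarsening a partition increases neither $n^+$ nor any load.

We call an algorithm \emph{local} if it is deterministic, takes a constant number of rounds, and does not use $n$.
In a subgraph $H$ of bounded degree, a ball of fixed radius is described by boundedly many identifiers.
Every local algorithm on $H$, or on a quotient with parts of bounded size, can therefore be run with short broadcasts.

\paragraph{Classical results.}
We use four facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:hyper}
For all $\Delta$ and $\varepsilon>0$, there is a $b$ such that every $H\in\C$ of maximum degree at most $\Delta$ has a partition with parts of size at most $b$ and at most $\varepsilon|V(H)|$ crossing edges.
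This follows from the separator theorem of~\cite{AST}; see~\cite[Lemma~6.9]{ASW}.
\item\label{F:group}
An infinite, finitely generated, torsion-free, amenable group is isomorphic to $\Z$ or has one end.
Indeed, by Stallings' theorem~\cite{Sta}, it would otherwise be a nontrivial free product and contain a free group of rank two.
Here amenability means that a Cayley graph has finite sets $X$ with arbitrarily few outgoing edges relative to $|X|$.
\item\label{F:thom}
Let $Y$ be a connected, locally finite, vertex-transitive graph with one end.
Then this end is thick~\cite[Proposition~5.6]{Tho}, so every finite grid is a minor of $Y$ by Halin's theorem~\cite{Hal}.
If $Y$ is also $4$-connected and excludes a finite minor, then $Y$ is planar.
This follows from Thomassen's theorem~\cite{Tho} that such a graph is planar or has finite treewidth; see also~\cite[Section~1]{EGL}.
\item\label{F:wilson}
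Place distinct tokens on all but one of the vertices of a $2$-connected graph that is not a cycle, and allow a token to slide along an edge to the free vertex.
The permutations obtainable with the free vertex back in its place form a $2$-transitive group.
More precisely, Wilson~\cite{Wil} showed that the group is symmetric, alternating on at least four points, or $\mathrm{PGL}_2(5)$ on six points.
\end{enumerate}

\paragraph{Two broadcast procedures.}
The first procedure is that of~\cite[Theorem~6.1 and Lemmas~6.5, 6.6, and~6.8]{ASW}.
In their notation, our set $Z$ is the union of the heavy vertices $P$ and the high-degree owners $Q$.

\begin{proposition}[\cite{ASW}]\label{prop:prepare}
For every $\theta>0$, there are integers $A,L\ge1$ and a local broadcast CONGEST algorithm that, given $G\in\C$ and a marked set $R\subseteq V(G)$, computes sets $D_0$ and $Z$ with
\[
 R\subseteq N[D_0],\qquad |D_0|\le A\gamma_R(G),\qquad |Z|\le\theta\gamma_R(G).
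\]
When $R=V(G)$, each vertex $u$ receives an owner $o(u)\in D_0\cap N[u]$, with $o(i)=i$ for $i\in D_0$.
The supports $S(v)=\{o(u):u\in N[v]\}$ then satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item If $v\notin Z$, then $|S(v)|\le L$.
\item If $i\in D_0\setminus Z$, then the supports $S(v)$ with $v\notin Z$ and $i\in S(v)$ contain at most $L$ owners altogether.
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Lemma~E.4]{ASW}}]\label{prop:search}
For every fixed $b$, a local broadcast CONGEST algorithm finds a minimum set dominating a marked set $R$ in $G\in\C$, provided that $\gamma_R(G)\le b$.
\end{proposition}

\section{Symmetric regions contain path powers}\label{sec:symmetric}

In this section we prove that a symmetric region of degree above $2k$ has a large boundary.
The same holds at degree $2k$ if the region can be doubled.
A \emph{doubling} of a graph replaces every vertex by two adjacent copies, and every edge by a perfect matching between the two pairs of copies.
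The matchings may be chosen arbitrarily.

\subsection{Cayley graphs of the integers}

\begin{lemma}\label{lem:rays}
Let $q\ge2$, and let $Q$ be a finite $2$-connected graph with at least $q+1$ vertices.
If $Q$ is a cycle, assume $q\le3$.
Suppose that a graph $Y$ has disjoint rays $L_x$, $x\in V(Q)$, with infinitely many disjoint edges between $L_x$ and $L_y$ whenever $xy\in E(Q)$.
Then every $P_m^q$ is a minor of $Y$.
\end{lemma}

\begin{proof}
Given $q$ tokens on distinct vertices of $Q$, any two can be brought to adjacent vertices by sliding tokens to free vertices.
If $Q$ is not a cycle, add dummy tokens and apply~\ref{F:wilson}.
On a cycle with at most three tokens, any two are joined by an arc that avoids the third.

We represent the tokens by disjoint finite connected sets in $Y$, and call their vertices used.
The set of a token at $x$ contains the last used vertex of $L_x$, so it can be extended along this ray.
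To slide the token to a free neighbor $y$, choose an edge from $L_x$ to $L_y$ beyond all used vertices, extend the set to this edge, and add its end on $L_y$.
Likewise, the sets of two tokens at adjacent vertices can be extended until they touch.
We may also create a token at a free vertex, starting from a fresh vertex of its ray, or retire a token and keep its set.

Start with tokens $1,\dots,q$ and make their sets touch pairwise.
Suppose that tokens $j-q,\dots,j-1$ are on $Q$.
Shift tokens along a shortest path from a free vertex to token $j-q$, until that token has a free neighbor.
Create token $j$ there, let it touch token $j-q$, and retire token $j-q$.
There are again $q$ tokens, so we can make token $j$ touch each of the others.
The first $m$ sets form a model of $P_m^q$.
\end{proof}

\begin{lemma}\label{lem:integers}
Let $Y$ be the Cayley graph of $\Z$ with generators $0<s_1<\dots<s_d$.
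Then every $P_m^d$ is a minor of $Y$, and every $P_m^{d+1}$ is a minor of every doubling of $Y$.
\end{lemma}

\begin{proof}
Put $s=s_d$ and consider the rays $x,x+s,x+2s,\dots$ for $0\le x<s$.
Let $Q$ be the graph on $\Z/s\Z$ that joins $x$ to $x\pm s_\ell$ for $\ell<d$.
It is connected and vertex-transitive, and its degree is at least $d-1$.
Adjacent vertices of $Q$ correspond to rays joined by infinitely many disjoint edges.

If $s=d$, then $P_m^d$ is a subgraph of $Y$.
Otherwise $d\ge2$ and $s\ge d+1$, so $Q$ is $2$-connected, and it can be a cycle only if $d\le3$.
Lemma~\ref{lem:rays} applies with $q=d$.

Now take a doubling of $Y$.
If $d=1$, it is a ladder.
Representing $j$ by positions $j$ and $j+1$ on rail $j\bmod2$ gives a model of $P_m^2$.
If $d\ge2$, each ray lifts to two disjoint rays with infinitely many edges between them.
Over each edge of $Q$, one of the two possible matchings between the lifted rays occurs infinitely often.
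The lifted rays thus satisfy the hypothesis of Lemma~\ref{lem:rays} for some doubling $Q'$ of $Q$.
This graph is $2$-connected, has $2s\ge d+2$ vertices, and has minimum degree at least $d$.
It can be a cycle only if $d=2$, so the lemma applies with $q=d+1$.
\end{proof}

\subsection{The boundary of a uniform graph}

An \emph{ordered $d$-graph} is a nonempty graph $F$ with a linear order on its vertices and a label from $\{1,\dots,d\}$ on each edge.
For each label, a vertex has at most one edge to a larger vertex and at most one edge to a smaller vertex.
We read the letter $g_\ell$ as a step upward along label $\ell$, and $g_\ell^{-1}$ as a step downward.
For a word $u$ in these letters, $xu$ is the vertex reached from $x$, provided that all steps exist.

We call $F$ \emph{$r$-uniform} if, for each word $u$ of length at most $r$, the same one of the relations $xu<x$, $xu=x$, $xu>x$ holds at all $x$ where $xu$ is defined.
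The \emph{deficiency} of $F$ is $2d|V(F)|-2|E(F)|$, the number of missing steps.

\begin{proposition}\label{prop:boundary}
There are $r\ge1$ and $0<\beta\le1$, depending only on $\C$, such that an $r$-uniform ordered $d$-graph $F$ has deficiency at least $\beta|V(F)|$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $d=k+1$ and $F\in\C$;
\item $d=k$ and some doubling of $F$ belongs to $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Otherwise, for one of the two cases, there are $j$-uniform graphs $F_j$ of deficiency less than $|V(F_j)|/j$ for all $j$.
In both cases $F_j\in\C$.
Call a vertex \emph{$\rho$-deep} if all vertices within distance $\rho$ have degree $2d$.
For fixed $\rho$, the fraction of $\rho$-deep vertices in $F_j$ tends to one.

\emph{The limiting group.}
After passing to a subsequence, each word has the same outcome $<$, $=$, or $>$ in all but finitely many $F_j$.
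Write $u\sim u'$ if $u^{-1}u'$ has outcome $=$.
For fixed words, large $j$, and a sufficiently deep vertex $x$, we have $u\sim u'$ exactly when $xu=xu'$, because $xu'=(xu)u^{-1}u'$.
Hence $\sim$ is an equivalence relation that respects concatenation, and its classes form a group $\Gamma$.
Let $Y$ be its Cayley graph for $g_1,\dots,g_d$.

For each fixed radius and large $j$, the map $u\mapsto xu$ identifies the ball of this radius in $Y$ with the ball around any sufficiently deep vertex $x$ of $F_j$.
Thus $Y$ is $2d$-regular, and its finite minors belong to $\C$.
In case~(ii), every finite subgraph of $Y$ has a doubling in $\C$.
By K\H{o}nig's lemma, $Y$ then has a doubling whose finite minors all belong to $\C$.

The group is torsion-free.
Indeed, if $u$ has outcome $>$, then $x<xu<xu^2<\cdots$ for any prescribed number of steps, and the outcome $<$ is symmetric.
In particular, $\Gamma$ is infinite.
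To see that it is amenable, apply~\ref{F:hyper} to $F_j$ with a given $\varepsilon$.
For large $j$, at least half of the vertices lie in parts that can be copied into $Y$ together with their neighbors.
One such part $X$ has at most $4\varepsilon|X|$ outgoing edges.

By~\ref{F:group}, either $\Gamma\cong\Z$ or $Y$ has one end.
If $\Gamma\cong\Z$, Lemma~\ref{lem:integers} puts every $P_m^{k+1}$ into $\C$ in both cases, contrary to the definition of $k$.
So $Y$ has one end, and it has all grids as minors by~\ref{F:thom}.

\emph{Case (i).}
All planar graphs now belong to $\C$.
Since $P_m^3$ is planar, we have $k\ge3$ and $d\ge4$.
We claim that $Y$ is $4$-connected.
If the removal of at most three vertices disconnected it, one component $X$ would be finite.
Copy $X$ and its neighbors into some $F_j$.
The largest vertex in the copy of $X$ has $d\ge4$ larger neighbors, all outside that copy, which is impossible.

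Thus $Y$ is planar by~\ref{F:thom}.
However, amenability gives a finite set $X$ with fewer than $2|X|$ outgoing edges.
This set spans more than $(d-1)|X|\ge3|X|$ edges, a contradiction.

\emph{Case (ii).}
An edge contraction can be followed in a doubling by contracting both corresponding matching edges.
Therefore $\C$ contains a doubling of the $2t\times2t$ grid for every $t$.
Consider the $t$ even rows and the $t$ even columns.
At each crossing, give one copy of the vertex to the row and the other to the column.
Give both copies of every other vertex on these lines to its line.
The resulting sets are disjoint and connected, and every row touches every column.
So $K_{t,t}\in\C$ for all $t$, which is impossible in a proper minor-closed class.
\end{proof}

\section{Constructing the partition}\label{sec:coarsen}

We merge parts by the star contraction of~\cite{CHW,LR,AS}, with the random choices replaced by conditional expectations.

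\begin{lemma}\label{lem:stars}
Suppose that the vertices of a graph are colored from a fixed finite palette.
Some vertices point to one neighbor of a different color, and each pointer has a nonnegative weight.
A local algorithm finds pointers that form disjoint stars and carry at least a quarter of the total weight.
\end{lemma}

\begin{proof}
Label the vertices with zero or one, and keep the pointers that go from zero to one.
They form disjoint stars.
Under independent uniform labels, their expected weight is a quarter of the total.
Now fix the labels one color at a time, letting each vertex maximize the conditional expected weight of its incident kept pointers.
Vertices of one color share no pointer, so their simultaneous choices do not decrease the expectation.
\end{proof}

When we merge along these stars in a quotient of a bounded-degree graph, the new bound on the part sizes does not depend on the palette.

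\begin{proof}[Proof of Theorem~\ref{thm:coarsen}]
Let $r$ and $\beta$ be given by Proposition~\ref{prop:boundary}.
The algorithm runs for
\[
 T=\bigl\lceil2a\Delta(4k+8)/(\beta\eta)\bigr\rceil
\]
stages.

\emph{One stage.}
Order the current parts by name, and weight each edge of the quotient by the number of edges of $H$ that it represents.
The \emph{ports} of a part $X$ number its neighbors in increasing order.
The \emph{type} of $X$ records
\begin{itemize}
\item the isomorphism class of its rooted, ordered, weighted ball of radius $r+2$ in the quotient;
\item for each set of ports, the number of vertices of $X$ that have a neighbor behind every one of these ports.
\end{itemize}
Degrees and part sizes are bounded at each stage, so there are boundedly many possible types.

An edge of the quotient is \emph{mixed} if its ends have different types.
Every part incident with a mixed edge points along a heaviest one.
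We apply Lemma~\ref{lem:stars} with the types as colors and merge the resulting stars.

Let $h$ be the total weight of the mixed edges.
An orientation of outdegree at most $a$ shows that the pointers have total weight at least $h/a$.
The stage therefore removes at least $h/(4a)$ crossing edges of $H$.
Consequently, some stage starts with
\begin{equation}\label{eq:stage}
 h\le 4a|E(H)|/T\le 2a\Delta|V(H)|/T.
\end{equation}
We bound the loads at the start of this stage.
Later stages cannot increase them, so the algorithm need not know which stage this is.

\emph{Parts of one type.}
Let $F_\tau$ be the subgraph of the quotient induced by the $n_\tau\ge1$ parts of type $\tau$.
Label an edge $XY$ of $F_\tau$, where $X<Y$, by the port $p$ of $X$ that leads to $Y$.
The type and $p$ determine the weight of this edge and the port $p'$ of $Y$ that leads back to $X$.
Conversely, the type and $p'$ determine $p$.
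Each label thus corresponds to one upward port and one downward port of equal weight, and different labels use different ports.

Rename the occurring labels $1,\dots,d$ so that their weights satisfy $w_1\ge\dots\ge w_d$.
Then $F_\tau$ is an ordered $d$-graph.
It is $r$-uniform, because a word prescribes a sequence of ports, and the type determines how the resulting part compares with the initial part.
The same holds for a spanning subgraph that keeps only some labels.

Let $\partial_\ell$ be the number of missing steps with label $\ell$.
At each missing step, the corresponding port exists and carries a mixed edge of weight $w_\ell$.
Hence the quantities $h_\tau=\sum_\ell w_\ell\partial_\ell$ satisfy $\sum_\tau h_\tau\le2h$.

\emph{Labels beyond the first $k$.}
For $\ell>k$, apply Proposition~\ref{prop:boundary}(i) to the labels $\ell-k,\dots,\ell$.
Since their weights are at least $w_\ell$, we obtain
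\[
 \beta w_\ell n_\tau\le\sum_{i=\ell-k}^{\ell}w_i\partial_i.
\]
There are at most $n_\tau$ edges with label $\ell$.
Summing over $\ell>k$ and over all types bounds the total weight of these edges by $2(k+1)h/\beta$.

Call an edge of $H$ \emph{exceptional} if it is represented by a mixed edge or by an edge with a label greater than $k$.
At most $2h+4(k+1)h/\beta$ vertices are incident with exceptional edges.
Any other vertex has neighbors only in its own part and behind the ports of the first $k$ labels.
Its load is therefore at most $2k+1$.

\emph{Vertices that use all $2k$ ports.}
If $d\ge k$, call a vertex in a part of type $\tau$ \emph{full} if it has a neighbor behind each of these $2k$ ports.
The number $q_\tau$ of full vertices in a part depends only on $\tau$, and $q_\tau\le w_k$.

Suppose that $q_\tau\ge2$.
Delete an edge from a spanning tree of each part of type $\tau$, so that the part splits into two connected halves, each containing a full vertex.
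If $XY$ has a label at most $k$, then each half of $X$ has a neighbor in $Y$, and each half of $Y$ has a neighbor in $X$.
The two pairs of halves are therefore joined by a perfect matching.
Contracting the halves shows that the subgraph of $F_\tau$ with labels $1,\dots,k$ has a doubling in $\C$.
Proposition~\ref{prop:boundary}(ii) gives
\[
 q_\tau n_\tau\le w_kn_\tau\le\frac1\beta\sum_{\ell=1}^kw_\ell\partial_\ell\le\frac{h_\tau}\beta.
\]
These types contribute at most $2h/\beta$ full vertices.
Every other part contains at most one full vertex, and a part containing one is adjacent to another part.
The other parts thus contribute at most $n^+(\Pa)$ full vertices.

\emph{The two bounds.}
By~\eqref{eq:stage} and the choice of $T$,
\[
 2h+\frac{4(k+1)h}\beta+\frac{2h}\beta\le\frac{(4k+8)h}\beta\le\eta|V(H)|.
\]
This proves~(ii), and it also gives $|B|\le\eta|V(H)|$.

To obtain~(i), choose a constant $\rho'$ such that the final load of a vertex is determined by the input within distance $\rho'$.
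Let $H'$ be induced by the parts of $\Pa$ that meet $N_H^{\rho'}[B]$.
If we run the algorithm on $H'\in\C$, every vertex of $B$ again has load greater than $2k+1$.
Hence $|B|\le\eta|V(H')|\le\eta|N_H^{\rho'+b}[B]|$.
\end{proof}

\section{Graphs of unbounded degree}\label{sec:skeleton}

We next replace the input by a subgraph of bounded degree, while keeping track of where this replacement costs something.
Fix $G\in\C$ and a minimum dominating set $O$, which is used only in the analysis.
Run Proposition~\ref{prop:prepare} with $R=V(G)$ and $\theta=1/(8a)$.
The set $Z$ will be included in the output.

Let $\rho_0$ be a radius that determines the output of this procedure at a vertex, and put
\[
 O_Z=O\cap N_G^{\rho_0+4}[Z],\qquad \nu=|O_Z|.
\]
If we ran the procedure with $R=N_G^{\rho_0+3}[Z]$ instead, its output on $N_G^3[Z]$ would not change.
Since $O_Z$ dominates this set $R$, we have
\begin{equation}\label{eq:localZ}
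 |Z|\le\frac\nu{8a},\qquad |D_0\cap N_G^3[Z]|\le A\nu.
\end{equation}

\subsection{The skeleton}

Put $I=D_0\setminus Z$.
For $i\in I$, the set $V_i=o^{-1}(i)\setminus Z$ spans a star with center $i$.
For $v\notin Z$, define
\[
 \sigma(v)=\{i\in I:N_G[v]\cap V_i\ne\varnothing\}\subseteq S(v),
\]
and call $(S(v),\sigma(v))$ the \emph{profile} of $v$.
For each profile with $\sigma\ne\varnothing$, choose as \emph{representatives} the $L$ vertices of least identifier having this profile, or all of them if there are fewer.
For each representative $v$ and each $i\in\sigma(v)$, choose $u\in N_G[v]\cap V_i$ and keep the walk $v,u,i$, omitting consecutive repetitions.
The \emph{skeleton} $H$ is the union of these walks.
It is a subgraph of $G-Z$, and it contains $I$ because $i\in\sigma(i)$.

By Proposition~\ref{prop:prepare}(b), at most $4^L$ profiles have a given $i$ in their second entry.
So at most $L4^L$ walks end at $i$.
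A vertex starts at most $L$ walks and otherwise occurs only in walks that end at its owner.
With $\Delta=L+2L4^L$, the graph $H$ has maximum degree at most $\Delta$, and the walks ending at one owner contain at most $\Delta$ vertices.

We partition $H$ into \emph{cells}.
The \emph{inner cell} of $i\in I$ is the connected set $V_i\cap V(H)$.
Every remaining vertex of $H$ is a representative whose owner lies in $Z$, and it forms an \emph{outer cell} by itself.

The skeleton can be found with short broadcasts.
Each vertex outside $Z$ announces its profile.
Each $u\in V_i$ then forwards, for each of the at most $4^L$ profiles in its closed neighborhood, the $L$ least identifiers that have it.
Thus $i$ learns the representatives of all profiles with $i\in\sigma$, and it returns this bounded list through its star.
The representatives then announce their walks.

At most $L$ vertices of $O\setminus Z$ have the same profile, since otherwise replacing them by their common support would give a smaller dominating set.
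Put
\[
 O_1=\{v\in O\setminus Z:\sigma(v)\ne\varnothing\}.
\]
There is therefore an injection $\varphi$ from $O_1$ to the representatives that preserves profiles.

\begin{lemma}\label{lem:cost}
Let $\Pa$ be a partition of $H$ that is coarser than the cells and has parts of bounded size.
A local broadcast CONGEST algorithm finds a dominating set $D$ of $G$ with
\[
 |D|\le|Z|+\sum_{v\in O_1}\mu_\Pa(\varphi(v)),
\]
where the loads are measured in $H$.
\end{lemma}

\begin{proof}
For a part $X$, let $G_X$ be induced by the vertices $v\notin Z$ with $\sigma(v)\cap X\ne\varnothing$, and let
\[
 R_X=\bigcup_{i\in X\cap I}V_i\setminus N_G[Z].
\]
The sets $R_X$ cover $V(G)\setminus N_G[Z]$.
Every vertex that dominates a member of $R_X$ belongs to $G_X$, and the bounded set $X\cap I$ dominates $R_X$.
Proposition~\ref{prop:search} thus finds a minimum set $D_X$ dominating $R_X$ in $G_X$.
We return $D=Z\cup\bigcup_XD_X$.

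Each vertex belongs to at most $L$ graphs $G_X$, whose names it receives from the owners through their stars.
Tagging messages with these names lets all searches run together with constant overhead.

Finally, $|D_X|\le|O\cap V(G_X)|$.
If $v\in O\cap V(G_X)$, then $v\in O_1$, and $N_H[\varphi(v)]$ meets the cell of some owner in $X$.
So $v$ is counted for at most $\mu_\Pa(\varphi(v))$ parts.
\end{proof}

\subsection{Anchors}

For $z\in Z$, let $M_z$ consist of $z$ and all vertices outside $Z\cup V(H)$ that are owned by $z$.
The sets $M_z$, the sets $V_i$, and the outer cells partition $V(G)$ into connected sets.
Contracting them gives a minor $G^*$, whose vertices we identify with the members of $Z$ and the cells.
A cell is \emph{anchored} if it has a neighbor in $Z$ in the graph $G^*$.
Every outer cell is anchored, and its \emph{anchor} is its owner.
For an anchored inner cell, the anchor is the least such neighbor.
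Let $W\subseteq V(H)$ be the union of the anchored cells.

\begin{lemma}\label{lem:near}
Put $\rho_1=4(\rho_0+6)+2$.
\begin{enumerate}[label=(\roman*)]
\item $|W|\le\Delta A\nu$.
\item $\varphi(O_Z\cap O_1)\subseteq N_H^{\rho_1}[W]$.
\item Every vertex of $H$ is within distance four in $H$ of $W\cup\varphi(O_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every vertex of $W$ lies on a kept walk that ends at an owner in $N_G^3[Z]$.
The claim follows from~\eqref{eq:localZ}.

(ii) Let $v\in O_Z\cap O_1$ and $i\in\sigma(v)$.
Then $\varphi(v)$ is within distance two of $i$ in $H$, and $G$ has a path of length at most $\rho_0+6$ from $i$ to $Z$.
Follow this path until it first leaves $\bigcup_{j\in I}V_j$.
If it steps from $V_j$ to $V_{j'}$, some representative has both $j$ and $j'$ in its set $\sigma$, so these owners have distance at most four in $H$.
The step that leaves the union goes from some $V_j$ to a set $M_z$ or to an outer cell.
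In the first case $j\in W$, and in the second case $j$ is within distance two of that outer cell in $H$.

(iii) Every vertex of $H$ is within distance two of some $i\in I$.
Let $v\in O$ dominate $i$.
If $v\in Z$, then $i\in W$.
Otherwise $i\in\sigma(v)$, so $v\in O_1$ and $\varphi(v)$ is within distance two of $i$.
\end{proof}

Many anchored cells may share one anchor.
The next lemma uses the anchor to break the symmetry between them.
It is essential that the coefficient of $|Z|$ does not depend on $\Delta$.

\begin{lemma}\label{lem:anchors}
Fix $\eta>0$.
Let $U\supseteq W$ be a union of cells, and let $H[U]$ be partitioned into unions of cells of bounded size, each containing an anchored cell.
A local broadcast CONGEST algorithm on $G$ computes a coarser partition $\Pa$ of $H[U]$, with parts of bounded size, such that
\[
 n^+(\Pa)\le2a|Z|+\eta|U|.
\]
\end{lemma}

\begin{proof}
We first color the anchored cells with $c$ colors, as described below.
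The \emph{leader} of a part is its anchored cell of least name, and the part takes the color of its leader.
We then run $T=\lceil16a/\eta\rceil$ stages.
A stage first merges each component of the quotient that has fewer than $2a$ parts into one part.
Next, every part with a neighbor of another color points to such a neighbor with weight one, and we merge the stars of Lemma~\ref{lem:stars}.
All parts that arise have size at most a constant $b$, independent of $c$.

\emph{The coloring.}
Put $\rho=(8a+1)b$.
Two anchored cells are \emph{close} if they have the same anchor and distance at most $\rho$ in $H$.
There are at most $(\Delta+1)^\rho|U|$ close pairs.
We take $c=\lceil4(\Delta+1)^\rho/\eta\rceil$.

Each anchored cell sends its bounded list of close pairs to its anchor $z$.
An outer cell does so directly, and the inner cell of $i$ sends through $V_i$ and $M_z$.
A vertex of $M_z\setminus\{z\}$ is adjacent to at most $L$ sets $V_i$, so it relays only boundedly many names.

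The anchor chooses a prime $p$ with $\mathcal O(\log n)$ bits that exceeds $c$ and all names it received.
For a uniformly random function
\[
 x\mapsto\bigl((\alpha x+\alpha')\bmod p\bigr)\bmod c,\qquad 1\le\alpha<p,\quad 0\le\alpha'<p,
\]
two distinct names have the same value with probability at most $1/c$~\cite{CW}.
By exhaustive search, $z$ finds a function that gives equal values to at most a $1/c$ fraction of its close pairs.
It sends $(p,\alpha,\alpha')$ back along the same routes, and its cells color themselves by their names.
The total number $\chi$ of close pairs of equal color is then at most $\eta|U|/4$.

\emph{The count.}
Consider a stage after its first operation, and let $f$ be the number of parts that have a neighbor of another color.
The star merging decreases $n^+$ by at least $f/4$.
Hence some stage has $f\le4|U|/T$, and we count the non-isolated parts at this stage.

Split these parts into monochromatic components of the quotient.
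A component with fewer than $2a$ parts has a neighbor of another color, since it would otherwise have been merged.
Such components contain at most $2af$ parts in total.

Let $N$ be the number of parts in the remaining monochromatic components.
In each of them, choose a maximal set of centers at pairwise distance greater than $4a$, and assign every part to its nearest center, breaking ties by name.
This gives connected groups of radius at most $4a$.
Each group contains the ball of radius $2a$ around its center, and therefore at least $2a$ parts.

Two leaders in one group have the same color and distance at most $\rho$ in $H$.
If they share an anchor, they form a pair counted by $\chi$.
Contracting the groups in $G^*$ thus gives a minor with at least $N-\chi$ edges between $Z$ and at most $N/(2a)$ other vertices.
Therefore
\[
 N-\chi\le a\Bigl(|Z|+\frac N{2a}\Bigr),\qquad\text{so}\qquad N\le2a|Z|+2\chi.
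\]
At this stage, and hence at the end, $n^+\le2af+2a|Z|+2\chi\le2a|Z|+\eta|U|$.
\end{proof}

\section{The exact coefficient}\label{sec:exact}

We need one more operation on a partition of $H$.
To \emph{grow} a set of seed parts by $\rho$, merge each part within quotient distance $\rho$ of a seed into its nearest seed, breaking ties by name.
Each new part is connected and contains one seed.
The union of the new parts contains all vertices within distance $\rho$ of the seeds in $H$.
Its size is at most a constant times the number of seeds, where the constant depends only on $\Delta$, $\rho$, and the current bound on the part sizes.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $k\ge1$]
Compute $Z$, the skeleton $H$, and its cells.
Starting from the cells, coarsen the partition in three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Grow the anchored cells by $\rho_1+1$, and let $U_1$ be the union of the new parts.
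By Lemma~\ref{lem:near}(i), $|U_1|\le C_1\nu$ for a constant $C_1$.
On $H[U_1]$, apply Lemma~\ref{lem:anchors} and then Theorem~\ref{thm:coarsen}, both with $\eta_1=1/(8C_1)$.
\item Apply Theorem~\ref{thm:coarsen} to all of $H$ with
\[
 \eta_2=\frac1{(2\Delta+1)C_0},\qquad\text{where }C_0=(\Delta+1)^4(2\Delta A+2).
\]
Let $B$ be the set of vertices of load greater than $2k+1$ after this step, and let $\rho_2$ be the radius given by the theorem.
\item Grow the parts that meet $B$ by $\rho_2+5$, and let $U_2$ be the union of the new parts.
There are at most $|B|$ of these parts, and $|U_2|\le C_2|B|$ for a constant $C_2$.
Apply Theorem~\ref{thm:coarsen} to $H[U_2]$ with $\eta_3=1/C_2$.
\end{enumerate}
We return the set $D$ of Lemma~\ref{lem:cost} for the final partition.
Each parameter depends only on $\C$ and on parameters fixed before it.
The algorithm therefore takes a constant number of broadcast CONGEST rounds.

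\emph{The budget.}
Let $\mu$ denote the final load.
Charge $\mu(\varphi(v))$ to each $v\in O_1$, and charge nothing to the other vertices of $O$.
Let $s$ be the number of vertices of $O$ with charge at most $2k$.
A charge above $2k+1$ requires $\varphi(v)\in B$, and no charge exceeds $\Delta+1$.
Since $\varphi$ is injective, Lemma~\ref{lem:cost} gives
\begin{equation}\label{eq:budget}
 |D|\le(2k+1)\gamma(G)-s+|Z|+\Delta|B|.
\end{equation}
It remains to show that $s$ pays for the last two terms.

\emph{Paying for $Z$.}
A vertex of $N_H^{\rho_1}[W]$ has its whole closed neighborhood in $U_1$, so its loads in $H$ and in $H[U_1]$ agree.
By Lemma~\ref{lem:anchors}, Theorem~\ref{thm:coarsen}(ii), and~\eqref{eq:localZ}, the number of these vertices with load at least $2k+1$ is at most
\[
 2a|Z|+2\eta_1|U_1|\le\frac\nu4+\frac\nu4.
\]
By Lemma~\ref{lem:near}(ii), at least half of the vertices of $O_Z$ thus have charge at most $2k$.
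Hence
\begin{equation}\label{eq:payZ}
 \nu\le2s,\qquad |Z|\le s/4.
\end{equation}

\emph{Paying for $B$.}
Similarly, Step~3 leaves at most $|B|+\eta_3|U_2|\le2|B|$ vertices of load at least $2k+1$ in $N_H^{\rho_2+4}[B]$.
This set therefore contains at most $s+2|B|$ vertices of $\varphi(O_1)$.
By Lemma~\ref{lem:near}(iii), every vertex of $N_H^{\rho_2}[B]$ is within distance four of one of these vertices or of $W$.
Lemma~\ref{lem:near}(i) and~\eqref{eq:payZ} give $|W|\le2\Delta As$, so
\[
 |N_H^{\rho_2}[B]|\le(\Delta+1)^4\bigl(2\Delta As+s+2|B|\bigr)\le C_0(s+|B|).
\]
Theorem~\ref{thm:coarsen}(i) now yields $(2\Delta+1)|B|\le s+|B|$, that is, $\Delta|B|\le s/2$.

Together with~\eqref{eq:budget} and~\eqref{eq:payZ}, this proves $|D|\le(2k+1)\gamma(G)-s/4\le(2k+1)\gamma(G)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3, 1990.
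\bibitem{AS} S.~Amiri and S.~Siebertz. Almost optimal constant-round approximation of dominating set in graph classes with excluded minors. arXiv:2610.09618, 2026.
\bibitem{ASW} S.~Amiri, S.~Siebertz, and W.~Wawrzyniak. Paying for fractional error: tight constant-round approximation of covering problems with short broadcasts. arXiv:2611.02057, 2026.
\bibitem{BCGW} M.~Bonamy, L.~Cook, C.~Groenland, and A.~Wesolek. A tight local algorithm for the minimum dominating set problem in outerplanar graphs. \emph{DISC}, 2021.
\bibitem{BDGPSW} M.~Bonamy, A.~Das, C.~Gavoille, T.~Picavet, J.~Suomela, and A.~Wesolek. Meta-theorems for cuttable distributed problems. arXiv:2605.19157, 2026.
\bibitem{BGPW} M.~Bonamy, C.~Gavoille, T.~Picavet, and A.~Wesolek. Local constant approximation for dominating set on graphs excluding large minors. arXiv:2504.01091, 2025.
\bibitem{Bow} N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz, and M.~Teegen. Ubiquity of graphs with nowhere-linear end structure. \emph{J. Graph Theory}, 2023.
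\bibitem{CW} J.~L.~Carter and M.~N.~Wegman. Universal classes of hash functions. \emph{J. Comput. System Sci.} 18, 1979.
\bibitem{CHW} A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak. Fast distributed approximations in planar graphs. \emph{DISC}, 2008.
\bibitem{Elek} G.~Elek. Qualitative graph limit theory. Cantor dynamical systems and constant-time distributed algorithms. arXiv:1812.07511, 2018.
\bibitem{EGL} L.~Esperet, U.~Giocanti, and C.~Legrand-Duchesne. The structure of quasi-transitive graphs avoiding a minor with applications to the domino problem. arXiv:2304.01823, 2023.
\bibitem{FFMRT} F.~V.~Fomin, P.~Fraigniaud, P.~Montealegre, I.~Rapaport, and I.~Todinca. Distributed model checking on graphs of bounded treedepth. \emph{DISC}, 2024.
\bibitem{GHS} M.~G\"o\"os, J.~Hirvonen, and J.~Suomela. Lower bounds for local approximation. \emph{J. ACM} 60, 2013.
\bibitem{Hak} S.~L.~Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.} 279, 1965.
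\bibitem{Hal} R.~Halin. \"Uber die Maximalzahl fremder unendlicher Wege in Graphen. \emph{Math. Nachr.} 30, 1965.
\bibitem{HKOSV} O.~Heydt, S.~Kublenz, P.~Ossona de Mendez, S.~Siebertz, and A.~Vigny. Distributed domination on sparse graph classes. \emph{European J. Combin.}, 2025.
\bibitem{HLS} M.~Hilke, C.~Lenzen, and J.~Suomela. Brief announcement: local approximability of minimum dominating set on planar graphs. \emph{PODC}, 2014.
\bibitem{LR} R.~Levi and D.~Ron. A quasi-polynomial time partition oracle for graphs with an excluded minor. \emph{ACM Trans. Algorithms} 11, 2015.
\bibitem{Mad} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174, 1967.
\bibitem{Pic} T.~Picavet. Almost tight distributed approximation for domination in sparse graph classes. arXiv:2610.31203, 2026.
\bibitem{Sta} J.~R.~Stallings. On torsion-free groups with infinitely many ends. \emph{Ann. of Math.} 88, 1968.
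\bibitem{Tho} C.~Thomassen. The Hadwiger number of infinite vertex-transitive graphs. \emph{Combinatorica} 12:481--491, 1992.
\bibitem{Wil} R.~M.~Wilson. Graph puzzles, homotopy, and the alternating group. \emph{J. Combin. Theory Ser. B} 16:86--96, 1974.
\end{thebibliography}

\appendix

\section{Classes that exclude a path}\label{app:path}

If $\kappa(\C)=0$, Theorem~\ref{thm:main} asks for a minimum dominating set.
The class then has bounded treedepth, and a CONGEST algorithm is known~\cite{FFMRT}.
We include the argument to verify that broadcasts suffice.

Suppose that no graph in $\C$ contains a path on $p$ vertices.
Every connected subgraph then has diameter less than $p$, so it can elect a vertex in $p$ rounds.
First elect a root in each component.
After a vertex $v$ has been elected in a connected set $X$, elect in each component of $X-v$ the least neighbor of $v$, make it a child of $v$, and continue in that component.
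Paths in the resulting forest are paths of $G$, so the construction ends within $p$ phases.
Every edge of $G$ joins a vertex to one of its ancestors, and each vertex can learn its ancestors.

Let $T_v$ be the vertex set of the subtree of $v$.
For sets $X,X'$ of proper ancestors of $v$, record the least size of a set $D_v\subseteq T_v$ such that $D_v\cup X$ dominates $T_v$ and $D_v$ dominates $X'$.
This table has at most $4^p$ entries.
The vertex $v$ computes it from the tables of its children.
It tries both decisions for itself, and every assignment of the undominated vertices of $X'\cup\{v\}$ to children that must dominate them.

The tables are broadcast from the leaves upward.
To recover a solution, each vertex, starting at the root, broadcasts the selected vertices on its root path and its at most $p$ assignments.
This takes a constant number of rounds and completes the proof of Theorem~\ref{thm:main}.

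\section{The coefficients of specific classes}\label{app:classes}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
We compute $\kappa$ in each case, using that $P_m^q$ has pathwidth at most $q$.

(i) The graph $P_m^{t-2}$ has no $K_t$ minor, while $P_t^{t-1}=K_t$.
So $\kappa=t-2$.

(ii) The graph $P_m^{p-1}$ has no $F$ minor, so $\kappa\ge p-1$.
Take a path decomposition of $F$ of width $p$.
Each vertex occurs in an interval of bags, and we can color the vertices with $1,\dots,p+1$ so that every bag has distinct colors.
Represent a vertex of color $c$ by the numbers $j(p+1)+c$, where $j$ ranges over its bags.
These sets form a model of $F$ in $P_m^{p+1}$ for large $m$, so $\kappa\le p$.

(iii) The pathwidth of $K_{s,t}$ is at most $s$, so $\kappa\le s$ by the argument for~(ii).
For $s=2$ and $s=3$, equality holds when $t\ge3$, because $P_m^2$ is outerplanar and $P_m^3$ is planar.

For general $s$, consider a model of $K_{s,t}$ in $P_m^s$, with branch sets $A_1,\dots,A_s$ on one side.
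Put $x=\max_i\min A_i$ and $y=\max\{x,\min_i\max A_i\}$.
A connected set meets every block of $s$ consecutive integers between its minimum and maximum.
Each of the other $t$ branch sets has an element at least $x-s$ and an element at most $y+s$, so it meets $[x-s,y+s]$.
If $[x,y]$ has more than $s$ elements, every block of $s$ of them meets all the sets $A_i$, and these sets cover $[x,y]$.
In either case, at most $3s$ elements of $[x-s,y+s]$ lie outside the sets $A_i$.
Hence $t\le3s$, and $\kappa=s$ for $t>3s$.

(iv) Every minor of $P_m^q$ has at most $q$ edges per vertex, and the density of $P_m^q$ tends to $q$ as $m$ grows.
So $\kappa=\lfloor a\rfloor$.
\end{proof}

\section{Benchmarks and limits of the method}\label{app:limits}

Theorem~\ref{thm:main} cannot hold with the fractional domination number $\gamma_f$ in place of $\gamma$.
Every fixed surface has $\kappa=3$, but some surface contains a graph with $\gamma=15$ and $\gamma_f\le2$~\cite[Proposition~I.1]{ASW}.
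Our theorem also does not replace the results of that paper for girth restrictions or for other covering problems.

\paragraph{Open problems.}
\begin{enumerate}
\item For $K_t$-minor-free graphs with $t\ge10$, we have determined the optimal ratio against $\gamma$.
Is the coefficient $2t-3$ also attainable against $\gamma_f$?
\item The constants of Proposition~\ref{prop:boundary} come from a compactness argument, so our proof gives no explicit round bound.
How many rounds are needed as a function of the excluded minor?
\item Is there a similar description of the optimal ratio for total domination and for red-blue domination on every minor-closed class?
\end{enumerate}

\end{document}
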